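\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lin}[1]{\langle \s, #1\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Relative entropy and the dichotomy for Palm measures of the Ginibre point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Osada--Shirai theorem: two reduced Palm measures of the Ginibre point process are equivalent when their orders agree, and mutually singular otherwise. Both halves rest on the fact that conditioning at $\ell$ points lowers the intensity by a nonnegative bounded function of integral $\ell$. For equivalence, this fact bounds the symmetrized relative entropy, and no variance estimate is needed. We also recover the explicit Radon--Nikodym density and the formula that detects the order. The conditioning points are arbitrary and may coincide.

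\bigskip
\noindent
\textsf{Ginibre point process: Palm measure: relative entropy: absolute continuity: singularity}
\end{abstract}

\section{Introduction}\label{s:1}

Let $\g(dz)=\pi^{-1}e^{-|z|^2}dz$ be the Gaussian measure on $\C$, and let $\K(z,w)=e^{z\overline{w}}$. The determinants $\det[\K(z_i,z_j)]_{i,j=1}^k$ are the correlation functions, relative to $\g$, of a point process $\G$ known as the Ginibre point process. It arises as the limit of the $n$-particle systems $\G^n$ whose density relative to $\g^{\otimes n}$ is proportional to $|\Delta|^2$, where
\[
\Delta(z_1,\dots,z_n)=\prod_{i<j}(z_i-z_j).
\]
Thus $\G$ describes infinitely many charges in the plane with logarithmic repulsion.

For $\x=(x_1,\dots,x_\ell)\in\C^\ell$, the reduced Palm measure $\G_\x$ is the law of the remaining particles, given that there are particles at $x_1,\dots,x_\ell$. We call $\ell$ its order, and put $\G_\x=\G$ for $\ell=0$. We use the version that is weakly continuous in $\x$, so that $\G_\x$ is defined for every $\x$, including those with repeated entries.

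The purpose of this paper is to give short proofs of the following three theorems of Osada and Shirai \cite{OS}. The first is their main result.

\begin{thm}\label{t:1}
Let $\x\in\C^\ell$ and $\y\in\C^m$, where $\ell,m\ge0$. The measures $\G_\x$ and $\G_\y$ are mutually absolutely continuous when $\ell=m$, and mutually singular when $\ell\ne m$.
\end{thm}

The second theorem identifies the density. We write $q_\x(z)=\prod_{j=1}^\ell(z-x_j)$.

\begin{thm}\label{t:2}
Let $\ell\ge1$. The function
\[
Z(\x)=\frac{\det[\K(x_i,x_j)]_{i,j=1}^\ell}{|\Delta(\x)|^2}
\]
extends to a smooth positive function on $\C^\ell$. For all $\x,\y\in\C^\ell$ and $\G_\y$-a.e.\ configuration $\s=\sum_i\delta_{s_i}$,
\begin{equation}\label{e:RN}
\frac{d\G_\x}{d\G_\y}(\s)=\frac{Z(\y)}{Z(\x)}\lim_{r\to\infty}\prod_{|s_i|<2^r}\frac{|q_\x(s_i)|^2}{|q_\y(s_i)|^2},
\end{equation}
where $r$ runs through $\N$. For $\G_\y$-a.e.\ $\s$, the products converge locally uniformly in $\x\in\C^\ell$.
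\end{thm}

The third theorem recovers the order from the counting function. For $T>0$ let
\[
F_T(\s)=\frac1T\int_0^T\bigl(\s(\{|z|^2\le t\})-t\bigr)\,dt .
\]

\begin{thm}\label{t:3}
For $\ell\ge0$ and $\x\in\C^\ell$, we have $F_T\to-\ell$ weakly in $L^2(\G_\x)$ as $T\to\infty$.
\end{thm}

In the earlier proofs, most of the work goes into absolute continuity. Osada and Shirai estimate the Palm kernels by means of Schur functions, use variance bounds to control the conditionally convergent product \eqref{e:RN}, and then take three successive limits of conditioned measures. Following work of Olshanski \cite{Ol} and Bufetov \cite{Bu} in one dimension, Bufetov and Qiu \cite{BQ1,BQ2} treat generalized Fock spaces, for distinct conditioning points, through a theory of regularized multiplicative functionals. Ghosh \cite{Gh} derives the dichotomy for almost every pair $(\x,\y)$ from the rigidity and tolerance theorems of Ghosh and Peres \cite{GP}. These later papers cover many processes that we do not consider.

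Our proof of Theorem~\ref{t:1} uses neither the infinite product nor tolerance. Let $\rho^n_\x$ be the intensity of the Palm measure $\G^n_\x$ of $\G^n$. When the two relative entropies of $\G^n_\x$ and $\G^n_\y$ are added, the normalizing constants cancel:
\begin{equation}\label{e:idea}
\ent(\G^n_\x\,|\,\G^n_\y)+\ent(\G^n_\y\,|\,\G^n_\x)=\int_\C\log\Bigl|\frac{q_\x}{q_\y}\Bigr|^2\,(\rho^n_\x-\rho^n_\y)\,dz
\qquad(\x,\y\in\C^\ell).
\end{equation}
The difference $\rho^n_\x-\rho^n_\y$ is bounded by $1/\pi$, and a dimension count shows that its $L^1$-norm is at most $2\ell$. The logarithm is locally integrable and bounded at infinity. Hence \eqref{e:idea} is bounded in $n$, and lower semicontinuity gives $\ent(\G_\x\,|\,\G_\y)<\infty$, which is more than absolute continuity. We have not seen this argument applied to Palm measures before.

Its ingredients are known. The symmetrized entropy is due to Jeffreys \cite{Je}, and its use as a test for equivalence goes back to H\'ajek \cite{Ha}. Assiotis \cite{As} has recently used the same cancellation of normalizing constants for the one-dimensional log-gas. A related method deduces absolute continuity from a symmetrized energy cost; see \cite{FP,CL}. That a Palm measure lacks exactly $\ell$ units of mass is immediate from \cite{ST}, and has been refined to couplings in \cite{Go,MO}.

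For singularity we use test functions of small Dirichlet energy, obtained by averaging over scales. This is the familiar method of \cite{HS,GP}, and the variance bound behind it is due to Rider and Vir\'ag \cite{RV}. We apply it directly under $\G_\x$, so that one computation gives both singularity and Theorem~\ref{t:3}. For Theorem~\ref{t:2} we keep the finite particle approximation and the inverse power sums of \cite{OS,GP}. We pass to the limit by using Fatou's inequality in both directions, in the spirit of Le Cam's lemmas on contiguity \cite[Chapter~6]{vdV}. The only results that we quote are the standard facts listed in Section~\ref{s:2}.

The paper is arranged as follows. Section~\ref{s:2} fixes the notation. In Section~\ref{s:3} we describe the Palm measures, and in Section~\ref{s:4} we bound second moments under them. Section~\ref{s:5} proves singularity and Theorem~\ref{t:3}. Section~\ref{s:6}, which can be read directly after Section~\ref{s:3}, proves absolute continuity and completes Theorem~\ref{t:1}. Theorem~\ref{t:2} is proved in Section~\ref{s:7}, and Section~\ref{s:8} contains two remarks.

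\section{Setup}\label{s:2}

Let $Q$ be the Polish space of locally finite configurations $\s=\sum_i\delta_{s_i}$ on $\C$, with the vague topology. We write $\lin{f}=\sum_if(s_i)$.

The functions $\varphi_k(z)=z^k/\sqrt{k!}$ are orthonormal in $L^2(\g)$. For $n\in\N\cup\{\infty\}$, let $H^n$ be the closed span of $\{\varphi_k\}_{0\le k<n}$. Then $H=H^\infty$ is the Bargmann--Fock space. Its elements are entire and satisfy $|f(z)|\le e^{|z|^2/2}\|f\|$, so that convergence in $H$ implies locally uniform convergence. A closed subspace $L\subset H$ with orthonormal basis $\{\psi_k\}$ has the reproducing kernel $K_L(z,w)=\sum_k\psi_k(z)\overline{\psi_k(w)}$. We put $\K^n=K_{H^n}$, so that $\K^\infty=\K$.

We use the following facts.
\begin{itemize}
\item[(F1)] There is a unique point process $\mu_L$ with correlation functions $\det[K_L(z_i,z_j)]$ relative to $\g$. If $K_{L_p}\to K_L$ locally uniformly, then $\mu_{L_p}\to\mu_L$ weakly \cite{So,ST}.
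\item[(F2)] For almost every $\x$ with respect to the $\ell$-th correlation measure, the reduced Palm measure of $\mu_L$ at $\x$ is the process associated with the subspace $\{f\in L: f(x_1)=\dots=f(x_\ell)=0\}$ \cite{ST}.
\item[(F3)] For finite $n$ we have $\mu_{H^n}=\G^n$ \cite{Gi}. We also write $\G^\infty=\mu_H=\G$.
\item[(F4)] For probability measures on a Polish space, let $\ent(\mu\,|\,\nu)=\int\log(d\mu/d\nu)\,d\mu$ if $\mu\ll\nu$, and $\ent(\mu\,|\,\nu)=\infty$ otherwise. This function is nonnegative and jointly lower semicontinuous under weak convergence \cite[Section~1.4]{DE}.
\end{itemize}

Let $f:\C\to\C$ be bounded and measurable with compact support. The first two correlation functions show that the variance of $\lin{f}$ under $\mu_L$ is
\[
\int|f(z)|^2K_L(z,z)\,\g(dz)-\iint f(z)\overline{f(w)}\,|K_L(z,w)|^2\,\g(dz)\g(dw).
\]
Since $K_L$ is the kernel of the orthogonal projection onto $L$, this can be written in two ways:
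\begin{equation}\label{e:var}
\var^{\mu_L}\lin{f}=\frac12\iint|f(z)-f(w)|^2|K_L(z,w)|^2\,\g(dz)\g(dw)=\sum_k\dist(f\psi_k,L)^2 .
\end{equation}
Here the distance is taken in $L^2(\g)$.

\section{Palm measures and their finite particle approximations}\label{s:3}

For $\x\in\C^\ell$ and $\ell<n\le\infty$, we set
\[
H^n_\x=\{f\in H^n: f/q_\x\text{ is entire}\},\qquad \G^n_\x=\mu_{H^n_\x}.
\]
In the next lemma, continuity in $(\x,n)$ includes the limit $n\to\infty$.

\begin{lem}\label{l:cont}
Let $\ell\ge1$.

(1) $H^n_\x$ has codimension $\ell$ in $H^n$, and $\G^n_\x$ is weakly continuous in $(\x,n)$.

(2) $Z^n(\x)=\det[\K^n(x_i,x_j)]_{i,j=1}^\ell/|\Delta(\x)|^2$ extends to a positive function on $\C^\ell$, which is smooth in $\x$ and continuous in $(\x,n)$.
\end{lem}

\begin{proof}
By Newton's interpolation formula, $f/q_\x$ is entire if and only if the divided differences
\[
\lambda_j(f)=\frac1{2\pi i}\oint\frac{f(w)\,dw}{(w-x_1)\cdots(w-x_j)}\qquad(1\le j\le\ell)
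\]
all vanish. Here the contour is a large circle. Each $\lambda_j$ is a bounded functional on $H$ and depends smoothly on $\x$ in norm. Let $u_j\in H$ represent it, and let $u^n_j$ be the projection of $u_j$ onto $H^n$. Then $u^n_j$ is smooth in $\x$ and continuous in $(\x,n)$.

Since $\lambda_j(z^{j-1})=1$ and $\lambda_j$ annihilates all lower powers, the vectors $u^n_1,\dots,u^n_\ell$ are linearly independent. They therefore form a basis of $H^n\ominus H^n_\x$. The Gram--Schmidt procedure gives an orthonormal basis $v_1,\dots,v_\ell$ which is continuous in $(\x,n)$. The kernel of $H^n_\x$ is
\begin{equation}\label{e:kernel}
\K^n_\x=\K^n-J,\qquad J(z,w)=\sum_{j=1}^\ell v_j(z)\overline{v_j(w)},
\end{equation}
and (1) follows from (F1).

If the $x_j$ are distinct, then $u^n_j$ is a linear combination of $\K^n(\cdot,x_1),\dots,\K^n(\cdot,x_j)$ whose last coefficient has modulus $\prod_{i<j}|x_j-x_i|^{-1}$. Hence $Z^n(\x)$ is the Gram determinant of $u^n_1,\dots,u^n_\ell$. This proves (2).
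\end{proof}

By (F2) and Lemma~\ref{l:cont}, $\G^n_\x$ is the weakly continuous version of the Palm measure of $\G^n$. In particular $\G^\infty_\x=\G_\x$, and $\G^n_\x\to\G_\x$ weakly for every $\x$.

Let $\rho^n$ and $\rho^n_\x$ be the intensities of $\G^n$ and $\G^n_\x$ relative to Lebesgue measure, and put $\sigma^n_\x=\rho^n-\rho^n_\x$. We have $\rho^n(z)=\pi^{-1}e^{-|z|^2}\K^n(z,z)\le1/\pi$, and \eqref{e:kernel} gives $\sigma^n_\x(z)=\pi^{-1}e^{-|z|^2}\sum_j|v_j(z)|^2$. Therefore
\begin{equation}\label{e:hole}
0\le\sigma^n_\x\le\frac1\pi,\qquad\int_\C\sigma^n_\x\,dz=\ell .
\end{equation}
This also holds for $\ell=0$, with $J=0$. No finer estimate of the Palm kernels will be needed.

\begin{lem}\label{l:finite}
For $\x,\y\in\C^\ell$ and $1\le\ell<n<\infty$, the measures $\G^n_\x$ and $\G^n_\y$ are equivalent, and
\begin{equation}\label{e:finite}
\frac{d\G^n_\x}{d\G^n_\y}(\s)=\frac{Z^n(\y)}{Z^n(\x)}\prod_i\frac{|q_\x(s_i)|^2}{|q_\y(s_i)|^2}.
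\end{equation}
\end{lem}

\begin{proof}
The density of $\G^n$ at $(\x,\mathbf{s})\in\C^\ell\times\C^{n-\ell}$ is a constant multiple of $|\Delta(\x)|^2|\Delta(\mathbf{s})|^2\prod_i|q_\x(s_i)|^2$. By (F3), its marginal in $\x$ is a constant multiple of $\det[\K^n(x_i,x_j)]$. Thus $\G^n_\x$ is the law of $n-\ell$ points with density
\[
\frac{C_{n,\ell}}{Z^n(\x)}\,|\Delta(\mathbf{s})|^2\prod_i|q_\x(s_i)|^2
\]
relative to $\g^{\otimes(n-\ell)}$. This holds for almost every $\x$, and hence for every $\x$ by continuity. Taking the ratio gives \eqref{e:finite}.
\end{proof}

\section{Estimate for second moments}\label{s:4}

In this section $f:\C\to\C$ is bounded and measurable with compact support. We write $\|\cdot\|_2$ for the norm of $L^2(\C,dz)$. Since $|\K(z,w)|^2e^{-|z|^2-|w|^2}=e^{-|z-w|^2}$, formula \eqref{e:var} gives
\begin{equation}\label{e:varG}
\var^{\G}\lin{f}=\frac1{2\pi^2}\int_\C\|f(\cdot+w)-f\|_2^2\,e^{-|w|^2}dw .
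\end{equation}
The following lemma transfers variance bounds to the Palm measures.

\begin{lem}\label{l:second}
For $\x\in\C^\ell$, $0\le\ell<n\le\infty$ and $c\in\C$,
\[
\E^{\G^n_\x}\Bigl|\lin{f}-\int f\rho^n\,dz+c\ell\Bigr|^2\le2\var^{\G^n}\lin{f}+(\ell+2)\int|f-c|^2\sigma^n_\x\,dz .
\]
\end{lem}

\begin{proof}
Put $I=\int|f-c|^2\sigma^n_\x\,dz$. By \eqref{e:hole}, the random variable inside the modulus has mean $\int(c-f)\sigma^n_\x\,dz$. The squared modulus of this mean is at most $\ell I$ by the Schwarz inequality.

For the variance, we insert $|\K^n_\x|^2\le2|\K^n|^2+2|J|^2$ into \eqref{e:var}. As $J$ is the kernel of $U=H^n\ominus H^n_\x$, we get
\[
\var^{\G^n_\x}\lin{f}\le2\var^{\G^n}\lin{f}+2\sum_{j=1}^\ell\dist(fv_j,U)^2 .
\]
Since $cv_j\in U$, the last sum is at most $\sum_j\|(f-c)v_j\|^2_{L^2(\g)}=I$.
\end{proof}

\section{Singularity of Palm measures}\label{s:5}

Let $f_T(z)=\max(1-|z|^2/T,0)$. By Fubini's theorem,
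\[
F_T(\s)=\lin{f_T}-\frac T2=\lin{f_T}-\frac1\pi\int f_T\,dz .
\]

\begin{lem}\label{l:average}
Let $\x\in\C^\ell$ with $\ell\ge0$, and let $T_j>0$ satisfy $T_{j+1}\ge2T_j$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{j=1}^NF_{T_j}=-\ell\quad\text{strongly in }L^2(\G_\x).
\]
\end{lem}

\begin{proof}
The gradient of $f_T$ is $-2z/T$ on $\{|z|^2<T\}$ and vanishes outside. Hence $\int\nabla f_S\cdot\nabla f_T\,dz=2\pi S/T$ for $S\le T$, and the average $a_N=N^{-1}\sum_{j=1}^Nf_{T_j}$ satisfies
\[
\|\nabla a_N\|_2^2\le\frac{2\pi}{N^2}\sum_{i,j=1}^N2^{-|i-j|}\le\frac{6\pi}N .
\]
Since $\|a_N(\cdot+w)-a_N\|_2\le|w|\,\|\nabla a_N\|_2$, formula \eqref{e:varG} gives $\var^\G\lin{a_N}\le3/N$. Lemma~\ref{l:second} with $n=\infty$ and $c=1$ now yields
\[
\E^{\G_\x}\Bigl|\frac1N\sum_{j=1}^NF_{T_j}+\ell\Bigr|^2\le\frac6N+(\ell+2)\int(1-a_N)^2\sigma^\infty_\x\,dz .
\]
We have $0\le a_N\le1$ and $a_N\to1$ pointwise, so the integral tends to $0$ by \eqref{e:hole} and dominated convergence.
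\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1} (singularity)]
Take $T_j=2^j$. Along a suitable common subsequence, the averages in Lemma~\ref{l:average} converge to $-\ell$ almost surely under $\G_\x$, and to $-m$ almost surely under $\G_\y$. These two events are disjoint when $\ell\ne m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
If the assertion fails, there are a real $\phi\in L^2(\G_\x)$, a number $\delta>0$ and a sequence $T_j\to\infty$ with $\E^{\G_\x}[(F_{T_j}+\ell)\phi]\ge\delta$ for all $j$. Passing to a subsequence, we may assume $T_{j+1}\ge2T_j$. Averaging over $j$ contradicts Lemma~\ref{l:average}.
\end{proof}

\section{Absolute continuity of Palm measures}\label{s:6}

For $\x,\y\in\C^\ell$ with $\ell\ge1$, let $V=\log|q_\x/q_\y|^2$, and let $D$ be an open disk containing all the $x_j$ and $y_j$. Then $V$ is integrable on $D$. It is bounded on $D^c$ because $q_\x$ and $q_\y$ have the same degree.

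\begin{prop}\label{p:entropy}
We have
\[
\ent(\G_\x\,|\,\G_\y)+\ent(\G_\y\,|\,\G_\x)\le\frac1\pi\int_D|V|\,dz+2\ell\sup_{D^c}|V|<\infty .
\]
\end{prop}

\begin{proof}
Let $\ell<n<\infty$. The intensities $\rho^n_\x$ and $\rho^n_\y$ are bounded and integrable, so $\lin{V}$ is integrable under both $\G^n_\x$ and $\G^n_\y$. By \eqref{e:finite}, $\log(d\G^n_\x/d\G^n_\y)$ differs from $\lin{V}$ by a constant. This constant cancels in the sum of the two entropies, and we obtain
\begin{align*}
\ent(\G^n_\x\,|\,\G^n_\y)+\ent(\G^n_\y\,|\,\G^n_\x)
&=\E^{\G^n_\x}\lin{V}-\E^{\G^n_\y}\lin{V}\\
&=\int_\C V\,(\sigma^n_\y-\sigma^n_\x)\,dz
\le\frac1\pi\int_D|V|\,dz+2\ell\sup_{D^c}|V| .
\end{align*}
The last step uses the first part of \eqref{e:hole} on $D$ and the second part on $D^c$. Now let $n\to\infty$, and apply Lemma~\ref{l:cont} and (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1} (absolute continuity)]
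There is nothing to prove for $\ell=0$. For $\ell\ge1$, both relative entropies are finite by Proposition~\ref{p:entropy}. Hence $\G_\x\ll\G_\y$ and $\G_\y\ll\G_\x$.
\end{proof}

\section{The Radon--Nikodym density}\label{s:7}

Throughout this section $\ell\ge1$, and $C$ denotes constants that depend only on $\ell$. For $k\in\N$ and $R\ge1$, we set
\[
A_R=\{R\le|z|<2R\},\qquad S_{k,R}(\s)=\sum_{s_i\in A_R}s_i^{-k}.
\]

\begin{lem}\label{l:power}
For $\y\in\C^\ell$ and $\ell<n\le\infty$, we have $\E^{\G^n_\y}|S_{k,R}|^2\le Ck^2R^{1-2k}$.
\end{lem}

\begin{proof}
Let $f=z^{-k}\mathbf{1}_{A_R}$. Since $\rho^n$ is radial, $\int f\rho^n\,dz=0$. Lemma~\ref{l:second} with $c=0$ and \eqref{e:hole} give
\[
\E^{\G^n_\y}|S_{k,R}|^2\le2\var^{\G^n}\lin{f}+\ell(\ell+2)R^{-2k}.
\]
By angular integration, $f\varphi_j$ is orthogonal to $\varphi_i$ unless $i=j-k$. For $j<n$, the projection of $f\varphi_j$ onto $H$ therefore lies in $H^n$. Hence, by \eqref{e:var},
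\[
\var^{\G^n}\lin{f}=\sum_{j<n}\dist(f\varphi_j,H)^2\le\var^\G\lin{f}.
\]
If $z$ and $z+w$ both lie in $A_R$, then
\[
|f(z+w)-f(z)|\le kR^{1-k}\,|(z+w)^{-1}-z^{-1}|\le kR^{-k-1}|w| .
\]
The set of $z$ for which exactly one of them lies in $A_R$ has area at most $12R|w|$. Indeed, a disk of radius $t$ and its translate by $w$ have symmetric difference of area at most $4t|w|$. Thus
\[
\|f(\cdot+w)-f\|_2^2\le R^{-2k}\bigl(3\pi k^2|w|^2+12R|w|\bigr),
\]
and \eqref{e:varG} gives $\var^\G\lin{f}\le Ck^2R^{1-2k}$.
\end{proof}

We denote the partial products in \eqref{e:RN} by
\[
h_r(\s)=\prod_{|s_i|<2^r}\frac{|q_\x(s_i)|^2}{|q_\y(s_i)|^2}.
\]

\begin{lem}\label{l:tail}
Let $\y\in\C^\ell$ and $\ell<n\le\infty$. Then $\G^n_\y$-a.s.\ the limit $h=\lim_rh_r$ exists locally uniformly in $\x\in\C^\ell$. For each fixed $\x$ we have $0<h<\infty$ $\G^n_\y$-a.s., and
\[
\varepsilon_r:=\sup_{\ell<n\le\infty}\E^{\G^n_\y}\bigl|\log(h/h_r)\bigr|=O(2^{-r/2})\qquad(r\to\infty).
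\]
\end{lem}

\begin{proof}
Fix $M\in\N$ with $M\ge\max_j|y_j|$, and let $\x$ range over the polydisk $\max_j|x_j|\le M$. For $|z|>M$,
\[
\log\Bigl|\frac{q_\x(z)}{q_\y(z)}\Bigr|^2=2\operatorname{Re}\sum_{k=1}^\infty\frac{z^{-k}}k\sum_{j=1}^\ell(y_j^k-x_j^k).
\]
Let $2^r\ge2M$ and $r'>r$. Summing over the points with $2^r\le|s_i|<2^{r'}$, we find that
\begin{equation}\label{e:W}
h_{r'}=h_re^{\theta},\qquad|\theta|\le W_r:=4\ell\sum_{p=r}^\infty\sum_{k=1}^\infty\frac{M^k}k\,|S_{k,2^p}| .
\end{equation}
The variable $W_r$ does not depend on $\x$, and Lemma~\ref{l:power} gives
\begin{equation}\label{e:EW}
\E^{\G^n_\y}W_r\le C\sum_{p=r}^\infty2^{p/2}\sum_{k=1}^\infty(M2^{-p})^k\le CM2^{-r/2}.
\end{equation}
Hence $W_r$ is almost surely finite and decreases to $0$.

Almost surely no $s_i$ equals any $y_j$, so each $h_r$ is bounded on the polydisk. By \eqref{e:W}, $h_r$ converges uniformly there. As $M$ is an arbitrarily large integer, the first assertion follows. For fixed $\x$, almost surely no $s_i$ equals any $x_j$ either. Then $0<h_r<\infty$ and $|\log(h/h_r)|\le W_r$, so the remaining assertions follow from \eqref{e:EW}.
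\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
In view of Lemmas~\ref{l:cont} and~\ref{l:tail}, it remains to show that $\G_\x=\zeta h\,\G_\y$, where $\zeta=Z(\y)/Z(\x)$. For finite $n$, Lemma~\ref{l:finite} says that $\G^n_\x=\zeta_nh\,\G^n_\y$ with $\zeta_n=Z^n(\y)/Z^n(\x)$. By Lemma~\ref{l:cont}, $\zeta_n\to\zeta$.

Let $\phi:Q\to[0,1]$ be continuous, and let $B>0$. The inequality $t\ge1-|\log t|$, applied to $t=h/h_r$, gives
\[
h\ge\min(h_r,B)\,\frac h{h_r}\ge\min(h_r,B)-B\,|\log(h/h_r)| .
\]
Consequently
\begin{equation}\label{e:fatou}
\int\phi\,d\G^n_\x\ge\zeta_n\Bigl(\int\phi\min(h_r,B)\,d\G^n_\y-B\varepsilon_r\Bigr).
\end{equation}
The bounded function $\min(h_r,B)$ is continuous at every configuration that has no point on the circle $|z|=2^r$ or at any $y_j$. It is thus continuous $\G_\y$-a.e., and weak convergence allows us to let $n\to\infty$ in \eqref{e:fatou}. We next let $r\to\infty$ by bounded convergence, and then $B\to\infty$ by monotone convergence. The result is $\int\phi\,d\G_\x\ge\zeta\int\phi h\,d\G_\y$. Since $\phi$ is arbitrary,
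\[
\G_\x\ge\zeta h\,\G_\y
\]
as measures.

Interchanging $\x$ and $\y$ replaces $h_r$ by $1/h_r$ and $\zeta$ by $1/\zeta$. So $h$ also exists in $(0,\infty)$ $\G_\x$-a.s., and $\G_\y\ge(\zeta h)^{-1}\G_\x$. Multiplying by $\zeta h$ gives $\zeta h\,\G_\y\ge\G_\x$, which completes the proof.
\end{proof}

\section{Concluding remarks}\label{s:8}

\textbf{1.} Sections~\ref{s:5}, \ref{s:6} and~\ref{s:7} are independent of one another. In particular, singularity is obtained without first moving the conditioning points to the origin. Section~\ref{s:7} contains a second proof of absolute continuity, so Section~\ref{s:6} may be omitted by a reader who wants all three theorems but not the entropy bound.

\medskip
\noindent
\textbf{2.} Identity \eqref{e:idea} does not depend on the determinantal structure. For the $n$-particle Coulomb gas in the plane at inverse temperature $\beta$, it holds with the exponent $2$ replaced by $\beta$. Suppose that $\rho^n_\x-\rho^n_\y$ is bounded in $L^1(\C)$ and in $L^\infty_{\mathrm{loc}}(\C)$, uniformly in $n$. The proof of Proposition~\ref{p:entropy} then shows that any joint weak limit of the two Palm measures is a pair of equivalent measures. We have verified these bounds only for $\beta=2$. Osada and Shirai \cite{OS} ask for analogues of Theorem~\ref{t:1} at other temperatures, which suggests the following.

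\medskip
\noindent
\textbf{Question.} For which $\beta$ does $\rho^n_\x-\rho^n_\y$ satisfy these two bounds?

\end{document}
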